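\documentclass[10pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathscr X}
\newcommand{\G}{\mathscr G}
\newcommand{\Orb}{\mathcal O}
\newcommand{\ff}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dn}{\partial_x^{-1}}
\newcommand{\tow}{\rightsquigarrow}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sech}{sech}

\title{Uniqueness and the stability threshold for ground states of the rotation-generalized Benjamin-Ono equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
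\maketitle

\begin{abstract}
The rotation-generalized Benjamin-Ono equation with a focusing integer power $u^p$ has ground states at all speeds $c<c_*$. We prove that near both ends of this range they are unique up to symmetries, nondegenerate, and orbitally stable if and only if $p\le3$. For weak rotation this holds for every real $p>1$. In particular, rotation stabilizes the $L^2$-critical soliton.
\end{abstract}

\section{Introduction}

This paper deals with the rotation-generalized Benjamin-Ono (RGBO) equation
\begin{equation}\label{rgbo}
(u_t+\beta\mathscr Hu_{xx}+(f(u))_x)_x=\gamma u,\qquad x\in\R,\ t>0,
\end{equation}
in which $\beta,\gamma>0$, $\mathscr H$ is the Hilbert transform, and
\begin{equation}\label{f}
f(u)=-u_+^p+\vartheta u_-^p,\qquad u_\pm=\max(\pm u,0),\quad p>1,\quad\vartheta\le1.
\end{equation}
Let $F'=f$ and $F(0)=0$. Every positively homogeneous nonlinearity of degree $p$ with $F<0$ somewhere takes the form \eqref{f} after $u$ is multiplied by a constant. Examples are the \emph{odd} nonlinearity $-|u|^{p-1}u$ and the \emph{integer powers} $-u^p$, $p=2,3,\dots$. The quadratic case describes long internal waves in a deep rotating fluid. Without rotation one has the generalized Benjamin-Ono (GBO) equation $u_t+\beta\mathscr Hu_{xx}+(f(u))_x=0$. Regular solutions of \eqref{rgbo}, such as those of \cite{LM}, conserve
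\[
E(u)=\int_\R\frac\beta2(|D|^{1/2}u)^2+\frac\gamma2(\dn u)^2+F(u)\,dx,\qquad Q(u)=\frac12\int_\R u^2\,dx.
\]

Esfahani and Levandosky \cite{EL} constructed ground states for $c<c_*=3(\beta^2\gamma/4)^{1/3}$. Their stability theorem says that the \emph{set} of ground states is stable \emph{provided} $d''(c)>0$, where $d(c)$ is the least action. Assuming $d$ twice differentiable, they verified this condition along a sequence $\gamma_k\to0$ when $p<3$ and $c<0$, and along a sequence $c_k\to c_*$ when $f$ is odd and $p<5$. They also proved instability for $p>3$, $c<0$ and small $\gamma$, and for $p>5$ and $c<\frac{p-5}{p-1}c_*$. Later Darwich \cite{Da}, following \cite{KM}, showed for the quadratic equation with weak rotation that the minimizer among even functions is unique and orbitally stable. For related models, Posukhovskyi and Stefanov \cite{PS} proved spectral stability of normalized Ostrovsky waves. Yupanqui \cite{Yu} treated both ends of the speed range of the generalized intermediate long wave equation, leaving the critical exponents open.

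Our main result is Theorem \ref{main}. It applies to every $f$ in \eqref{f} when $c/c_*$ is sufficiently negative (weak rotation), and to every integer power when $c/c_*$ is close to $1$. \emph{At every such speed the ground state is unique up to symmetries and nondegenerate, and its orbit is stable if $p\le3$ and unstable if $p>3$.} Nothing is assumed about $d$. The theorem includes the two cases in which the limiting problem is $L^2$-critical and does not determine the sign of $d''$. The cubic wave is stable for weak rotation, although the cubic GBO soliton is unstable by blow-up \cite{MP}, and the quintic wave is unstable near $c_*$. For odd $f$ and real $p$, Theorem \ref{main2} enlarges the sequence $c_k$ of \cite{EL} to a set of density one, and proves instability at all speeds near $c_*$ when $p\ge5$. All these signs agree with the computations in \cite[Section 9]{EL}. To our knowledge the results near $c_*$ are new even for the quadratic equation.

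Near $c_*$ a ground state is a wave packet whose envelope solves a nonlinear Schr\"odinger (NLS) equation, as for gravity-capillary waves \cite{GW}. The NLS equation does not determine the phase between carrier and envelope; in formal studies this phase is selected by exponentially small terms \cite{CYA}. We fix it by showing in Theorem \ref{sym} that, at every speed, ground states of integer powers have a positive Fourier transform up to symmetries. The comparison of $\hat u$ with $|\hat u|$ and the subsequent recovery of the phase are ideas of Lenzmann and Sok \cite{LS} and Bugiera, Lenzmann and Sok \cite{BLS}. The weak rotation analysis rests on the theorem of Frank and Lenzmann \cite{FL}. Stabilization of a critical soliton by a lower order term is known for NLS equations with a potential \cite{Fu}.

\begin{remark}
Stability at intermediate speeds is not decided here, nor is uniqueness near $c_*$ when $f$ is not an integer power. Stability is proved for all solutions in the energy class of Definition \ref{sol}. We do not prove that such solutions are unique or that they retain higher regularity.
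\end{remark}

\section*{Notations}
We write $\hat u(\xi)=\int ue^{-ix\xi}dx$ and $D=-i\partial_x$, so that $\mathscr H\partial_x=|D|$. The $L^r$ norm is $\|\cdot\|_r$, and $\la\cdot,\cdot\ra$ is the real $L^2$ pairing. The energy space is
\[
\X=\{u\in H^{1/2}(\R;\R):\ \dn u\in L^2\}.
\]
It embeds in $L^r$ for $2\le r<\infty$. The orbit of $\ff$ is $\Orb_\ff=\{\ff(\cdot+y):y\in\R\}$.

\section{Solitary Waves}

The profile $\ff\in\X$ of a solitary wave $\ff(x-ct)$ solves
\begin{equation}\label{sw}
\sigma(D)\ff+f(\ff)=0,\qquad\sigma(\xi)=\beta|\xi|-c+\gamma\xi^{-2}.
\end{equation}
We always assume $c<c_*$. Then $\min\sigma=c_*-c>0$. Rescaling $\ff$ and $x$ shows that parameters with the same ratio $c/c_*$ give equivalent problems. Put
\[
I(u)=\frac1{2\pi}\int\sigma|\hat u|^2d\xi,\qquad K(u)=-(p+1)\int F(u)\,dx,\qquad S=E-cQ=\frac I2-\frac K{p+1}.
\]
Then $I^{1/2}$ is an equivalent norm on $\X$, and $K\in C^2(L^{p+1})$. As in \cite{EL}, let
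\begin{equation}\label{d}
d(c)=d(\beta,c,\gamma)=\inf_{K(u)>0}\Psi(c,u),\qquad
\Psi(c,u)=\frac{p-1}{2(p+1)}\left(\frac{I(u)^{p+1}}{K(u)^2}\right)^{\frac1{p-1}}.
\end{equation}
The set $\G$ of ground states consists of the minimizers normalized by $I=K$. These are the nonzero solutions of \eqref{sw} of least action, and $S=d=\frac{p-1}{2(p+1)}K$ on $\G$. We recall why they exist (compare \cite[Theorem 2.1]{EL}).

\begin{lemma}\label{cc}
If $I(u_n)=1$ and $K(u_n)\to\sup_{I=1}K$, then a subsequence of translates of $u_n$ converges in $\X$. The same holds for $K$ on $H^{1/2}$, and for $\int|a|^{q+1}$, $q>1$, on $H^1(\R;\mathbb C)$.
\end{lemma}
\begin{proof}
Since $\|u_n\|_{p+1}\not\to0$, the vanishing lemma of Lions \cite{Li} gives translates converging weakly and a.e.\ to some $u\ne0$. Let $t=I(u)\in(0,1]$. Then $I(u_n-u)\to1-t$, and $K(u_n)=K(u)+K(u_n-u)+o(1)$ by the Brezis-Lieb lemma \cite{BL}. Homogeneity yields $1\le t^{(p+1)/2}+(1-t)^{(p+1)/2}$, so $t=1$. The other cases are identical.
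\end{proof}

Thus $\G\neq\emptyset$, and $d$ is continuous in the parameters and strictly decreasing in $c$. For $\ff\in\G$ let $L=S''(\ff)=\sigma(D)+f'(\ff)$. This is a compact perturbation of an isomorphism $\X\to\X^*$. Equation \eqref{sw} gives $\ff\in H^2$, so $\ff'\in\X$ and $L\ff'=0$.

\begin{theorem}\label{sym}
Let $f(u)=-u^p$ be an integer power, $c<c_*$ and $\ff\in\G$. After a translation, and possibly a change of sign if $p$ is odd, $\hat\ff>0$ on $\R\setminus\{0\}$. In particular $\ff$ is then even. Moreover, every odd element of $\ker L$ is a multiple of $\ff'$.
\end{theorem}
\begin{proof}
Since $\ff^p\in L^1\cap L^2$ and $1/\sigma\in L^2$, the function $\hat\ff=\widehat{\ff^p}/\sigma$ is continuous and integrable. Let $g=|\hat\ff|/2\pi$ and $\ff^\sharp=\int ge^{ix\xi}d\xi$. On the hyperplane $\Sigma=\{\xi_1+\dots+\xi_{p+1}=0\}$ consider the finite symmetric measure $d\mu=\prod_{j=1}^{p+1}g(\xi_j)\,d\xi_1\cdots d\xi_p$. We have $I(\ff^\sharp)=I(\ff)$ and
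\begin{equation}\label{maj}
K(\ff)\le2\pi\mu(\Sigma)=K(\ff^\sharp).
\end{equation}
By minimality equality holds and $\ff^\sharp\in\G$. Hence $\sigma g=g^{*p}$, the $p$-fold convolution.

It follows that the symmetric closed set $Z=\operatorname{supp}g$ contains all sums of $p$ of its points. Also $Z+Z$ contains an interval $(-\delta,\delta)$. If $p$ is odd, then $Z\supset Z+(-\delta,\delta)$. If $p$ is even, then $Z\supset(-\delta,\delta)$ and $Z\supset pZ$. In both cases $Z=\R$. So $\{g>0\}$ is open and dense, which forces $g^{*p}>0$ everywhere. Therefore $g>0$ off the origin, and $\mu$ has full support.

The function $k=\widehat{\ff^p}/(2\pi g^{*p})$ is continuous and unimodular on all of $\R$. It satisfies $k(-\xi)=\overline{k(\xi)}$ and $\hat\ff=2\pi kg$. Equality in \eqref{maj} means that $\prod k(\xi_j)=1$ on $\Sigma$. Thus $k(0)=\pm1$ and $k(0)^{p+1}=1$. Evaluating at $(\xi,\zeta,-\xi-\zeta,0,\dots,0)$ shows that $k(0)k$ is a continuous character. So $k(\xi)=k(0)e^{iy\xi}$, which is the first assertion.

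Now let $\hat\ff=2\pi g$, and let $v\in\ker L$ be odd. Then $\hat v=i\theta\hat\ff$, where $\theta=-ip\,\widehat{\ff^{p-1}v}/\widehat{\ff^p}$ is real, odd and continuous. Each marginal of $\mu$ has density $gg^{*p}=\sigma g^2$. Hence
\[
I(v)=2\pi\int\theta(\xi_1)^2d\mu,\qquad\int\ff^{p-1}v^2dx=-2\pi\int\theta(\xi_1)\theta(\xi_2)\,d\mu,
\]
and by symmetry
\[
0=\la Lv,v\ra=\frac{2\pi}{p+1}\int_\Sigma\Big(\sum_{j=1}^{p+1}\theta(\xi_j)\Big)^2d\mu.
\]
So $\theta$ is additive, hence linear, and $v\in\R\ff'$.
\end{proof}

\begin{definition}
The ground state is \emph{simple} if there is an even $\ff\in\G$ such that $\ker L=\R\ff'$ and $\G=\Orb_\ff$, or $\G=\Orb_\ff\cup\Orb_{-\ff}$ when $f$ is odd.
\end{definition}

\begin{lemma}\label{branch}
Suppose the ground state is simple on an open set of parameters. Then the even ground state can locally be chosen as a $C^1$ function of $(c,\gamma)$, which is $C^\infty$ for integer powers. Moreover $d\in C^2$ and
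\begin{equation}\label{der}
d_c=-Q(\ff),\quad d_\gamma=\tfrac12\|\dn\ff\|_2^2,\quad L\partial_c\ff=\ff,\quad L\partial_\gamma\ff=-D^{-2}\ff.
\end{equation}
\end{lemma}
\begin{proof}
As $L$ is invertible on even functions, the implicit function theorem gives a locally unique branch of even solutions through $\ff$. Let $\ff_n$ be even ground states whose parameters tend to those of $\ff$. By Lemma \ref{cc} we may assume $\ff_n(\cdot+y_n)\to\ff$, after changing signs if $f$ is odd. Reflection gives $\ff_n(\cdot-y_n)\to\ff$. Hence $\|\ff(\cdot+2y_n)-\ff\|_2\to0$, so $y_n\to0$, and $\ff_n$ lies on the branch for large $n$. Near $\ff$ the branch therefore consists of ground states. Differentiating $d=S(\ff)$ and \eqref{sw} gives \eqref{der}.
\end{proof}

Both ends of the speed range will be treated by one perturbation lemma. Let $H_\e$, $\e\ge0$, be real Hilbert spaces with norms $|\cdot|_\e$ and products $(\cdot,\cdot)_\e$. Let $N_\e\in C^2(H_\e)$ be positively homogeneous of degree $p+1$, with $\nu_\e=\sup_{|u|_\e=1}N_\e(u)\in(0,\infty)$, and put $S_\e=\frac12|\cdot|_\e^2-N_\e$. A ground state of $S_\e$ is a maximizer of $N_\e(u)/|u|_\e^{p+1}$ with $|u|_\e^2=(p+1)N_\e(u)$. Given bounded linear maps $T_\e:H_\e\to H_0$, we write $u_\e\tow w$ if $T_\e u_\e\to w$ and $|u_\e|_\e\to|w|_0$ as $\e\to0$, possibly along a sequence. Assume:
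\begin{enumerate}
\item[(H1)] $\limsup\|T_\e\|\le1$, and for each $w$ in a dense subset of $H_0$ there are $u_\e\tow w$;
\item[(H2)] $N_\e-N_0\circ T_\e$ and its first two derivatives tend to zero uniformly on balls of fixed radius.
\end{enumerate}

\begin{lemma}\label{pert}
Under these assumptions the following hold.
\begin{enumerate}[(i)]
\item $T_\e^*w\tow w$ for all $w\in H_0$. If $u_\e\tow w$ and $v_\e\tow z$, then $(u_\e,v_\e)_\e\to(w,z)_0$.
\item Let $\ff_\e$ be ground states of $S_\e$. Then $T_\e\ff_\e$ is a maximizing family for $N_0/|\cdot|_0^{p+1}$, and both $|\ff_\e|_\e$ and $|T_\e\ff_\e|_0$ tend to $((p+1)\nu_0)^{-1/(p-1)}$.
\item Let $\ff_\e\tow\phi$ with $S_\e'(\ff_\e)=0$. Suppose $N_0''(\phi)$ is compact and $S_0''(\phi)$ is injective. Then $\|S_\e''(\ff_\e)^{-1}\|\le C$ for small $\e$. If also $v_\e\tow\phi$, then for small $\e$
\[
|v_\e-\ff_\e|_\e\le C|S_\e'(v_\e)|_\e,\qquad|S_\e(v_\e)-S_\e(\ff_\e)|\le C|S_\e'(v_\e)|_\e^2.
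\]
In particular $v_\e=\ff_\e$ if $v_\e$ is a critical point.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $T=T_\e$. If $u_\e\tow w$, then
\[
|u_\e-T^*w|_\e^2\le|u_\e|_\e^2-2(Tu_\e,w)_0+\|T\|^2|w|_0^2\le o(1).
\]
So $TT^*\to1$ strongly, first on a dense set and then on $H_0$. This gives (i).

By (H1) and (H2), $\nu_\e\to\nu_0$. Now (ii) follows from $|\ff_\e|_\e^{1-p}=(p+1)\nu_\e$ and
\[
\nu_0|\ff_\e|_\e^{p+1}+o(1)=N_0(T\ff_\e)\le\nu_0|T\ff_\e|_0^{p+1}\le\nu_0|\ff_\e|_\e^{p+1}+o(1).
\]

For (iii), let $B=N_0''(\phi)$. Since $B$ is compact and self-adjoint, $BTT^*\to B$ in norm, and $1-B$ is invertible. Hence
\[
(1-T^*BT)^{-1}=1+T^*(1-BTT^*)^{-1}BT
\]
exists and is uniformly bounded. By (H2), $S_\e''=1-T^*BT+o(1)$ uniformly on the segment from $\ff_\e$ to $v_\e$. Integrating along this segment gives both estimates.
\end{proof}

\section{Weak Rotation Limit}

Equip $H^{1/2}$ with the norm $|u|_0^2=\||D|^{1/2}u\|_2^2+\|u\|_2^2$. We use the following result of Frank and Lenzmann \cite{FL}. For each $p>1$ there is a positive even solution $\phi\in H^2$ of $|D|\phi+\phi=\phi^p$ such that the maximizers of $\|u\|_{p+1}/|u|_0$ are exactly the nonzero multiples of translates of $\phi$, and
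\begin{equation}\label{FL}
\ker(|D|+1-p\phi^{p-1})=\R\phi'.
\end{equation}
(They work with the Gagliardo-Nirenberg quotient, which is obtained from this one by optimizing over dilations.)

\begin{theorem}\label{weak}
Let $f$ be as in \eqref{f}, $c<0$, $\eta=\gamma\beta^2/|c|^3$ and $r=2/(p-1)$. The ground state is simple for small $\eta$, and as $\eta\to0$
\begin{equation}\label{w1}
d''(c)=\beta|c|^{r-2}\Big(r(r-1)\frac{p-1}{2(p+1)}\int\phi^{p+1}dx+o(1)\Big).
\end{equation}
If $p=3$, then with $M=\int\phi^3dx$,
\begin{equation}\label{w2}
d''(c)=\frac{\beta\sqrt\eta}{|c|}\Big(\frac3{16}M^2+o(1)\Big).
\end{equation}
\end{theorem}
\begin{proof}
The substitution $\ff(x)=|c|^{1/(p-1)}\psi(|c|x/\beta)$ reduces the parameters to $(1,-1,\eta)$ and gives $d=\beta|c|^r\Delta(\eta)$, where $\Delta(\eta)=d(1,-1,\eta)$. Take $H_\eta=(\X,I^{1/2})$, $H_0=H^{1/2}$, $N_\eta=N_0=K/(p+1)$, and let $T_\eta$ be the inclusion. Then (H2) is trivial, and (H1) holds because $\X$ is dense in $H^{1/2}$.

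We have $K(u)\le\|u\|_{p+1}^{p+1}$, with equality exactly when $u\ge0$ or $\vartheta=1$. So the ground states of $S_0$ are the translates of $\phi$, together with those of $-\phi$ if $f$ is odd. By Lemmas \ref{pert}(ii) and \ref{cc}, any ground states $\ff_\eta$ satisfy $\ff_\eta\tow\phi$ after translations and admissible changes of sign. In particular
\begin{equation}\label{small}
\eta\|\dn\ff_\eta\|_2^2\to0.
\end{equation}
A further translation of size $o(1)$ ensures $\la\ff_\eta,\phi'\ra=0$.

Restrict all spaces to the hyperplane $\la u,\phi'\ra=0$. Conditions (H1) and (H2) persist, $N_0''(\phi)$ is compact, and $S_0''(\phi)$ becomes injective by \eqref{FL}. By Lemma \ref{pert}(iii), any two families normalized in this way coincide for small $\eta$. This gives uniqueness, and comparison with $\ff_\eta(-\cdot)$ shows that $\ff=\ff_\eta$ is even. The form $L$ is nondegenerate on a hyperplane, so $\ker L=\R\ff'$. Thus the ground state is simple. The hyperplane contains all even functions, so on these $L^{-1}:H_\eta^*\to H_\eta$ is uniformly bounded.

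By Lemma \ref{branch}, $\Delta\in C^2$ and
\begin{equation}\label{chain}
d''(c)=\beta|c|^{r-2}\big(r(r-1)\Delta+(12-6r)\eta\Delta'+9\eta^2\Delta''\big).
\end{equation}
Here $\Delta'=\frac12\|\dn\ff\|_2^2$ and $\Delta''=\la D^{-2}\ff,w\ra$, where $w$ is even and $Lw=-D^{-2}\ff$. The norm of $D^{-2}\ff$ in $H_\eta^*$ is at most $\eta^{-1/2}\|\dn\ff\|_2$. Hence \eqref{small} shows that $\eta\Delta'$ and $\eta^2\Delta''$ tend to zero, and \eqref{w1} follows.

Let $p=3$ and $n=-f(\ff)$. Then $\hat\ff=\hat n/\sigma$ and $n\to\phi^3$ in $L^1$. So $\hat n$ is uniformly bounded, and $\hat n(\sqrt\eta\,t)\to M$ for each $t$. For $k=1,2$,
\[
\frac1{2\pi}\int\frac{|\hat n|^2\,d\xi}{\xi^{2k}\sigma^{k+1}}
=\frac{\eta^{\frac12-k}}{2\pi}\int\frac{t^2|\hat n(\sqrt\eta\,t)|^2\,dt}{(1+t^2+\sqrt\eta|t|^3)^{k+1}}
=\eta^{\frac12-k}\Big(\frac{M^2}{4^k}+o(1)\Big)
\]
by dominated convergence. The case $k=1$ gives $\Delta'\sim\frac18M^2\eta^{-1/2}$. Put $z=\sigma(D)^{-1}D^{-2}\ff$. The case $k=2$ gives $I(z)\sim\frac1{16}M^2\eta^{-3/2}$, and the same substitution gives $\|z\|_\infty\le C\int\xi^{-2}\sigma^{-2}d\xi\le C\eta^{-1/2}$. Now $L(w+z)=f'(\ff)z$, and $f'(\ff)$ is bounded in $L^2$. Therefore $I(w+z)^{1/2}\le C\eta^{-1/2}$, and
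\[
\Delta''=-I(z)+\la\sigma(D)z,w+z\ra=-I(z)+O(\eta^{-5/4}).
\]
Inserting these in \eqref{chain} with $r=1$ proves \eqref{w2}, since $\frac68-\frac9{16}=\frac3{16}$.
\end{proof}

\section{Limiting Speed}

In this section either $f$ is odd and $p>1$ is real (the \emph{odd case}), or $f(u)=-u^p$ with $p$ an even integer (the \emph{even case}). By scaling we take $\beta=2$ and $\gamma=1$, so that $c_*=3$. With $c=3-3\e^2$,
\[
\sigma=\omega+3\e^2,\qquad\omega(\xi)=\frac{(|\xi|-1)^2(2|\xi|+1)}{\xi^2},\qquad\omega(1+k)=3k^2-4k^3+5k^4+O(k^5).
\]
For integer $p$, let $P_j(a)$ be the coefficient of $e^{ij\theta}$ in $(ae^{i\theta}+\bar ae^{-i\theta})^p$. Note that $|P_j(a)|=P_j(1)|a|^p$. Define
\begin{align*}
&q=p,&&\mathcal J=\emptyset,&&\kappa=\frac1{4\pi}\int_0^{2\pi}|2\cos\theta|^{p+1}d\theta&&\text{in the odd case},\\
&q=2p-1,&&\mathcal J=\{2,4,\dots,p\},&&\kappa=p\sum_{j\in\mathcal J}\frac{P_j(1)^2}{\omega(j)}&&\text{in the even case}.
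\end{align*}
The envelope will be governed by the functional
\[
W(a)=3\int(|a'|^2+|a|^2)\,dy-\frac{2\kappa}{q+1}\int|a|^{q+1}dy,\qquad a\in H^1(\R;\mathbb C).
\]
Its nonzero critical points solve $3(a-a'')=\kappa|a|^{q-1}a$. They are the functions $e^{i\theta}R(\cdot+y_0)$, where
\[
R(y)=\Big(\frac{3(q+1)}{2\kappa}\Big)^{\frac1{q-1}}\sech^{\frac2{q-1}}\Big(\frac{q-1}2y\Big).
\]
It is classical that $W(R)>0$, that $\hat R>0$, and that $\ker W''(R)$ is spanned over $\R$ by $R'$ and $iR$ (see \cite{We} for the last fact). Set
\[
s=\frac{q+3}{2(q-1)},\qquad\alpha=\e^{2/(q-1)},\qquad\text{so that}\quad\alpha^2\e=\e^{2s}.
\]

\begin{theorem}\label{limit}
As $\e\to0$ the following hold.
\begin{enumerate}[(i)]
\item $d(c)=\e^{2s}(W(R)+o(1))$.
\item If $f$ is an integer power, then the ground state is simple for small $\e$, and
\[
9d''(c)=\e^{2s-4}\big(s(s-1)W(R)+o(1)\big).
\]
\item If $f(u)=-u^5$, then $d''(c)\to\frac29w_2$, where
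\[
w_2=-\frac{7\pi}{48}\sqrt{\frac9{10}}-\Big(\frac{25}{\omega(3)}+\frac1{\omega(5)}\Big)\int R^{10}dy<0.
\]
\end{enumerate}
\end{theorem}

For the quadratic equation, (i) gives the exact order $(c_*-c)^{3/2}$ in place of the bound $O((c_*-c)^{1/2})$ of \cite{EL}. The proof needs two lemmas. Let $H_\e=\X$ with
\[
|u|_\e^2=\e^{-2s}I(u),\qquad N_\e=\e^{-2s}K/(p+1),\qquad S_\e=\e^{-2s}S.
\]
Let $H_0$ consist of the pairs $(a,b)\in H^1(\R;\mathbb C)\times L^2(\R;\mathbb C)^{\mathcal J}$, with
\[
|(a,b)|_0^2=6\|a\|_{H^1}^2+|b|_*^2,\qquad(b,\tilde b)_*=2\sum_{j\in\mathcal J}\omega(j)\la b_j,\tilde b_j\ra.
\]
Put $\Pi(a)=(P_j(a)/\omega(j))_{j\in\mathcal J}$ and $\Phi=(R,\Pi(R))$. In the odd case $b$ is absent, and we set $N_0=\frac{2\kappa}{p+1}\int|a|^{p+1}$. In the even case we set $N_0=(\Pi(a),b)_*$. In both cases
\begin{equation}\label{square}
S_0(a,b)=W(a)+\tfrac12|b-\Pi(a)|_*^2.
\end{equation}
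For $u\in\X$, let $u_1$ be the part of $u$ with frequencies $\big||\xi|-1\big|\le\sqrt\e$. For $j\in\mathcal J\cup\{0\}$, let $u_j$ be the part with $\big||\xi|-j\big|\le p\sqrt\e$. Define $T_\e u=(a,b)$ by writing the positive frequency parts of $u_1$ and $u_j$, $j\in\mathcal J$, as
\[
\alpha\,a(\e x)e^{ix}\qquad\text{and}\qquad\alpha^pb_j(\e x)e^{ijx}.
\]

\begin{lemma}\label{hyp}
Conditions (H1) and (H2) hold. Moreover
\begin{equation}\label{mass}
3\e^{2-2s}\|u\|_2^2=6\|a\|_2^2+O(\e)|u|_\e^2.
\end{equation}
\end{lemma}
\begin{proof}
On the respective frequency windows, $\sigma(1+\e k)=3\e^2(1+k^2)(1+O(\sqrt\e))$ and $\sigma(j+\e k)=\omega(j)(1+O(\sqrt\e))$, $j\in\mathcal J$. In the even case $\alpha^{p-1}=\e$. Hence
\[
|u|_\e^2\ge\Big|u_1+\sum_{j\in\mathcal J}u_j\Big|_\e^2=(1+O(\sqrt\e))|T_\e u|_0^2.
\]
This gives (H1), the dense set being the pairs with compactly supported Fourier transforms.

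Let $|u|_\e\le1$, that is, $I(u)\le\alpha^2\e$. Write $u=u_1+u_{\rm n}+u_{\rm f}$, where $u_{\rm n}$ has frequencies $\sqrt\e<\big||\xi|-1\big|\le1/(2p+2)$. We have $\sigma\ge C^{-1}(\e^2+(|\xi|-1)^2)$ on the spectrum of $u_1+u_{\rm n}$, and $\sigma\ge C^{-1}(1+|\xi|)$ on that of $u_{\rm f}$. The Cauchy-Schwarz inequality in $\xi$ and the Sobolev inequality give
\begin{equation}\label{pieces}
\begin{gathered}
\|u_1\|_2\le C\alpha\e^{-1/2},\qquad\|u_1\|_\infty\le C\alpha,\qquad\|u_{\rm n}\|_2\le C\alpha,\qquad\|u_{\rm n}\|_\infty\le C\alpha\e^{1/4},\\
\|u_{\rm f}\|_r\le C_r\alpha\e^{1/2}\quad(2\le r<\infty).
\end{gathered}
\end{equation}
In particular \eqref{mass} holds.

In the odd case, $N_\e(u)=\frac1{p+1}\int|U|^{p+1}dy$ with $U(y)=\alpha^{-1}u(y/\e)$. Let $a^\flat$ equal the mean of $a$ on each interval $[2\pi\e n,2\pi\e(n+1))$, $n\in\mathbb Z$. Then
\[
\frac1{p+1}\int|2\re(a^\flat e^{iy/\e})|^{p+1}dy=\frac{2\kappa}{p+1}\int|a^\flat|^{p+1}dy.
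\]
By \eqref{pieces} and the bound $\|a-a^\flat\|_{p+1}\le C\sqrt\e\|a'\|_2$, the linear maps $u\mapsto a-a^\flat$ and $u\mapsto U-2\re(a^\flat e^{iy/\e})$ have norm $O(\e^{1/4})$ from $H_\e$ to $L^{p+1}$. The functional $\int|\cdot|^{p+1}$ and its first two derivatives are uniformly continuous on bounded subsets of $L^{p+1}$. This proves (H2).

In the even case, $\e^{2s}=\alpha^{p+1}$. The integral of $(u_1+u_{\rm n})^{p+1}$ vanishes, because its spectrum lies within $1/2$ of the odd integers. By \eqref{pieces}, the terms of $\int u^{p+1}$ with at least two factors $u_{\rm f}$ are $O(\e\alpha^{p+1})$, and $\|(u_1+u_{\rm n})^p-u_1^p\|_2\le C\alpha^p$. Thus
\[
N_\e(u)=\alpha^{-p-1}\int u_1^p\,u_{\rm f}\,dx+O(\sqrt\e).
\]
Only the parts $u_j$, $j\in\mathcal J\cup\{0\}$, of $u_{\rm f}$ contribute. Those with $j\in\mathcal J$ give exactly $N_0(T_\e u)$. On the spectrum of $u_0$ we have $\sigma\ge(C\e)^{-1}$, so $\|u_0\|_2\le C\alpha\e$, and its contribution is $O(\sqrt\e)$. Therefore the homogeneous polynomial $N_\e-N_0\circ T_\e$ is $O(\sqrt\e)$ on the unit ball. By polarization, so are its derivatives.
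\end{proof}

\begin{lemma}\label{conv}
Let $\ff_\e$ be ground states. If $\hat\ff_\e\ge0$, then $\ff_\e\tow\Phi$. In the odd case, $\ff_\e\tow\Phi$ always holds after suitable translations.
\end{lemma}
\begin{proof}
Let $(a_\e,b_\e)=T_\e\ff_\e$. We claim that translates of any sequence of these pairs have a convergent subsequence. In the odd case this follows from Lemmas \ref{pert}(ii) and \ref{cc}. In the even case $|\Pi(a)|_*^2=\frac{2\kappa}p\|a\|_{2p}^{2p}$, so
\[
\frac{N_0(a,b)}{|(a,b)|_0^{p+1}}=\sqrt{\frac{2\kappa}p}\cdot\frac{(\Pi(a),b)_*}{|\Pi(a)|_*|b|_*}\cdot\frac{\|a\|_{2p}^p}{\|a\|_{H^1}^p}\cdot\frac{\|a\|_{H^1}^p|b|_*}{|(a,b)|_0^{p+1}}.
\]
The three variable factors can be maximized simultaneously, so along $(a_\e,b_\e)$ each tends to its maximum. By the last one, $\|a_\e\|_{H^1}$ and $|b_\e|_*$ have positive limits. By the second and Lemma \ref{cc}, translates of $a_\e$ converge along a subsequence. By the first, the same translates of $b_\e$ converge. This proves the claim.

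The limit is a ground state of $S_0$. By \eqref{square} it has the form $(a,\Pi(a))$, where $a$ is a nonzero critical point of $W$. So we may assume $a_\e(\cdot+y_\e)\to e^{i\theta}R$. If $\hat a_\e\ge0$, taking moduli of Fourier transforms gives $a_\e\to R$ in $H^1$. Then $y_\e\to0$, $e^{i\theta}=1$, and $\ff_\e\tow\Phi$.

Finally, translating $\ff_\e$ by $x_\e$ replaces $a_\e$ by $e^{ix_\e}a_\e(\cdot+\e x_\e)$. In the odd case we choose $x_\e\in-\theta+2\pi\mathbb Z$ within $2\pi$ of $y_\e/\e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}]
Part (i) follows from Lemma \ref{conv}, Theorem \ref{sym} and $S_0(\Phi)=W(R)$.

For (ii), restrict $H_\e$ to even functions and $H_0$ to pairs with real Fourier transforms. Conditions (H1) and (H2) persist. Each term of the form $N_0''(\Phi)$ has a decaying coefficient and at least one factor in $H^1$, so $N_0''(\Phi)$ is compact. The Fourier transforms of $R'$ and $iR$ are purely imaginary. Hence, by \eqref{square}, $S_0''(\Phi)$ is injective on the restricted space, which it leaves invariant. Lemmas \ref{conv} and \ref{pert}(iii) show that for small $\e$ only one ground state has $\hat\ff\ge0$, and that $S_\e''(\ff)$ has a uniformly bounded inverse on even functions. By Theorem \ref{sym} the ground state is simple.

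To differentiate the asymptotics of $d$, fix $\e$. Let $u(t)$ be the smooth branch of even ground states of speed $c+3\e^2t$ with $u(0)=\ff$. In $H_\e$ it solves
\[
u-tGu-N_\e'(u)=0,\qquad G=3\e^2\sigma(D)^{-1},\quad\|G\|\le1.
\]
The multilinear form of $N_\e$ is bounded uniformly in $\e$. Differentiating $n$ times at $t=0$ expresses $S_\e''(\ff)u^{(n)}(0)$ through lower derivatives, so by induction $|u^{(n)}(0)|_\e\le C_n$. Since $d=\frac{p-1}2\e^{2s}N_\e(u(t))$, we get
\begin{equation}\label{symbol}
\e^{2n}|d^{(n)}(c)|\le C_n\e^{2s}.
\end{equation}
On an interval of length $\ell$ and for $n\ge3$, the Landau-Kolmogorov inequality reads
\begin{equation}\label{LK}
\ell^2\|h''\|_\infty\le C_n\Big(\|h\|_\infty+\|h\|_\infty^{1-2/n}\big(\ell^n\|h^{(n)}\|_\infty\big)^{2/n}\Big).
\end{equation}
Apply it with $n=3$ to $h(c)=d(c)-W(R)(1-c/3)^s$ on $[c-\e^2,c+\e^2]$. By (i) and \eqref{symbol}, $\e^4h''=o(\e^{2s})$. This proves (ii).

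For (iii) we have $s=1$, $\alpha=\sqrt\e$, $\kappa=10$ and $R=\rho\sech^{1/2}(2y)$ with $\rho^4=9/10$. We claim that
\begin{equation}\label{second}
d(c)=W(R)\e^2+w_2\e^4+O(\e^5).
\end{equation}
Granting this, apply \eqref{LK} with $n=7$ to the remainder $h$ in \eqref{second}. With \eqref{symbol} it gives $\e^4h''=O(\e^{29/7})$, and (iii) follows.

To prove \eqref{second} we build an approximate solution. Let $L_-=3(1-\partial_y^2)-10R^4$. Then $L_-(yR)=-6R'$, $L_-R'=40R^4R'$ and $3R'''=3R'-50R^4R'$. Hence the odd function $Y=-\frac23yR-\frac53R'$ satisfies $L_-Y=4R'''$. Put
\[
a_1=R+i\e Y,\qquad a_j=\e^2\frac{P_j(R)}{\omega(j)}\quad(j=3,5),\qquad\tilde v=2\alpha\re\sum_{j=1,3,5}a_j(\e x)e^{ijx},
\]
where $P_3(R)=5R^5$ and $P_5(R)=R^5$. Let $v=\chi(D)\tilde v$, with $\chi$ the indicator function of $\{|\xi|\ge1/2\}$. Then $v\in\X$ is even and $v\tow R$. The profiles are Schwartz functions, so $v-\tilde v$ is $O(\e^n)$ in $L^2\cap L^\infty$ for every $n$. For the same reason, all integrals below that carry a factor $e^{ijx}$ with $j\ne0$ are $O(\e^n)$.

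The symbol $\chi\sigma$ differs from its Taylor polynomial of degree $n-1$ at $j$ by at most $C|\xi-j|^n$ on $\R$. We use $n=5$ for $j=1$ and $n=2$ for $j=3,5$, and we note that $\|\alpha h(\e\cdot)\|_2=\|h\|_2$. The envelope of the first harmonic of $\sigma(D)v-v^5$ is
\[
\e^2\big(3(a_1-a_1'')-4i\e a_1'''-10|a_1|^4a_1\big)+O(\e^4)=O(\e^4),
\]
by the equations for $R$ and $Y$. In the third and fifth harmonics the terms of order $\e^2$ cancel. Thus, with fixed Schwartz functions $h_j$,
\[
\sigma(D)v-v^5=\e^3\alpha\re\sum_{j=3,5}h_j(\e x)e^{ijx}+O_{L^2}(\e^4).
\]
Since $\sigma\ge3\e^2$ everywhere and $\sigma\ge1$ near $\pm3$ and $\pm5$,
\[
|S_\e'(v)|_\e=\e^{-1}\|\sigma(D)^{-1/2}(\sigma(D)v-v^5)\|_2=O(\e^2).
\]
Lemma \ref{pert}(iii) now gives $\e^{-2}d(c)=S_\e(v)+O(\e^4)$.

It remains to expand $S_\e(v)$. Up to $O(\e^3)$, the harmonic $j\in\{3,5\}$ contributes $\e^2\|P_j(R)\|_2^2/\omega(j)$ through the quadratic part, and $-2$ times this amount through the nonlinear part. The first harmonic contributes
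\begin{multline*}
\frac1{2\pi}\int(3+3k^2-4\e k^3+5\e^2k^4)|\hat a_1|^2dk-\frac{10}3\int|a_1|^6dy\\
=W(R)+\e^2\big(\la L_-Y,Y\ra-8\la R''',Y\ra+5\|R''\|_2^2\big)+O(\e^3).
\end{multline*}
Integration by parts gives $\la R''',Y\ra=-\|R'\|_2^2+\frac53\|R''\|_2^2$. So the last bracket equals $4\|R'\|_2^2-\frac53\|R''\|_2^2$. The function $Z=R/\rho$ satisfies $Z'^2=Z^2-Z^6$ and $Z''=Z-3Z^5$, and the integrals of $Z^2$, $Z^6$, $Z^{10}$ are $\frac\pi2$, $\frac\pi4$, $\frac{3\pi}{16}$. Hence $\|Z'\|_2^2=\frac\pi4$, $\|Z''\|_2^2=\frac{11\pi}{16}$, and the bracket is $-\frac{7\pi}{48}\rho^2$. This proves \eqref{second}.
\end{proof}

\section{Stability}

We work with a class of solutions that exist for all data in $\X$ and all $p>1$. It contains the regular solutions of \cite{LM} on their interval of existence.

\begin{definition}\label{sol}
An \emph{energy solution} is a distributional solution $u\in C([0,T);L^2)\cap L^\infty_{\rm loc}([0,T);\X)$ of
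\[
u_t+\partial_x(\beta|D|u+f(u))=\gamma\dn u
\]
with $Q(u(t))=Q(u(0))$ and $E(u(t))\le E(u(0))$ for all $t$. It is \emph{maximal} if $T=\infty$ or $u$ is unbounded in $\X$.

A bounded set $\Omega\subset\X$ is \emph{stable} if for each $\epsilon>0$ there is $\delta>0$ such that every energy solution starting within $\X$-distance $\delta$ of $\Omega$ remains within distance $\epsilon$ of $\Omega$. If not, $\Omega$ is \emph{unstable}.
\end{definition}

In particular, maximal solutions starting near a stable set are global. Existence follows by the usual compactness method; see \cite{GV} for the GBO equation.

\begin{proposition}\label{exist}
Every $u_0\in\X$ is the initial value of a maximal energy solution.
\end{proposition}
\begin{proof}
Replace $f(u)$ by $Jf(Ju)$, where $J$ is convolution with an even mollifier. The linear group is unitary on $\X$, and $u\mapsto\partial_xJf(Ju)$ is Lipschitz from bounded subsets of $L^2$ to $\X$. So the new equation has a global solution in $C(\R;\X)$. It conserves $Q$, and also $E$ with $F(Ju)$ in place of $F(u)$.

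As long as $\|u\|_\X\le\Lambda$, the derivative $u_t$ is bounded in $H^{-3/2}$. Hence $\|u(t)-u(t')\|_2\le C_\Lambda|t-t'|^{1/4}$, and $\int F(Ju)$ changes by at most $C_\Lambda t^{1/4}$. The conservation laws then bound $u$ in $\X$ on an interval $[0,T_0]$. Both the bound and $T_0$ depend only on $\|u_0\|_\X$.

Let $\chi=1-\chi_0(x/\ell)$, where $\chi_0\in C_c^\infty$, $0\le\chi_0\le1$, and $\chi_0=1$ near $0$. Then
\[
\frac d{dt}\int\frac{\chi u^2}2=\frac\beta2\la[\partial_x|D|,\chi]u,u\ra+\la[\partial_xJ,\chi]u,f(Ju)\ra-\int\chi'\Big(F(Ju)+\frac\gamma2(\dn u)^2\Big).
\]
Each term is $O(1/\ell)$, uniformly in $J$. For the first, use $\big|\xi|\xi|-\zeta|\zeta|\big|\le|\xi-\zeta|(2|\xi\zeta|^{1/2}+|\xi-\zeta|)$ and Young's inequality. For the second, the kernel of the commutator shows that its norm on $L^2$ is at most $C\|\chi'\|_\infty$. The approximations are therefore tight in $L^2$. By the Arzel\`a-Ascoli theorem a subsequence converges in $C([0,T_0];L^2)$ as $J\to1$. By weak lower semicontinuity the limit is an energy solution. Iterating the construction gives a maximal one.
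\end{proof}

The next criterion is \cite[Theorem 6.1]{EL}, whose argument goes back to Shatah \cite{Sh}. We include the proof because we need it for energy solutions and under a pointwise hypothesis.

\begin{theorem}\label{stab}
If $d$ has a second order Taylor expansion at $c$ with $d''(c)>0$, then $\G$ is stable. If in addition the ground state is simple, then $\Orb_\ff$ is stable for each $\ff\in\G$.
\end{theorem}
\begin{proof}
For $\ff\in\G$ we have $d\le\Psi(\cdot,\ff)$, with equality at $c$. Hence $d'(c)=-Q(\ff)$. Fix a closed interval centered at $c$ on which
\[
d(c')\ge d(c)+d'(c)(c'-c)+\tfrac14d''(c)(c'-c)^2.
\]
Let $\|u(0)-\ff\|_\X\le\delta$, and define $c(t)$ by $d(c(t))=\frac{p-1}{2(p+1)}K(u(t))$. Since $K(u(t))$ is continuous, $c(t)$ is well defined and continuous until it leaves the interval. Ground states of speed $c(t)$ minimize $E-c(t)Q$ on their level set of $K$, and this level set contains $u(t)$. So
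\[
d(c(t))\le E(u(t))-c(t)Q(u(t))\le d(c)+d'(c)(c(t)-c)+C\delta.
\]
For small $\delta$ it follows that $|c(t)-c|\le C\sqrt\delta$ for all $t$. Thus $K(u(t))\to K(\ff)$ as $\delta\to0$, uniformly in $t$. Since $S(u(t))\le S(u(0))$, also $I(u(t))\le I(\ff)+o(1)$. By \eqref{d} and Lemma \ref{cc}, the distance from $u(t)$ to $\G$ tends to zero uniformly in $t$.

The orbits $\Orb_\ff$ and $\Orb_{-\ff}$ either coincide or are at positive distance in $L^2$. As $u$ is continuous in $L^2$, the last assertion follows.
\end{proof}

\section{Instability}

The following is a version of \cite[Theorem 7.1]{EL} for energy solutions. The method is that of \cite{BSS,Ri}.

\begin{theorem}\label{inst}
Let $\ff\in\G$. Suppose that some $h\in\X$ satisfies $\la h,\ff\ra=0$ and $\la Lh,h\ra<0$. Then $\Orb_\ff$ is unstable. More precisely, there are data arbitrarily close to $\ff$ for which every maximal energy solution leaves a fixed neighborhood of $\Orb_\ff$.
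\end{theorem}
\begin{proof}
By density we may assume that $\hat h$ has compact support in $\R\setminus\{0\}$. Let $\zeta$ be the part of $\ff'$ with frequencies $1/n\le|\xi|\le n$. For large $n$ we have $\la\ff,\zeta\ra=0$ and $\la\ff,\zeta'\ra\ne0$. For $u$ near $\ff$ put
\[
X(u)=h-\frac{\la u,h\ra}{\la u,\zeta'\ra}\zeta',\qquad\mathscr P(u)=\la S'(u),X(u)\ra.
\]
Then $X(\ff)=h$ and $\la X(u),u\ra=0$.

The critical point $\ff$ minimizes $S$ on $\{K=K(\ff)\}$, so $L\ge0$ on $\ker K'(\ff)$. Hence $\la K'(\ff),h\ra\ne0$. For $u$ close to $\ff$ in $\X$ there is therefore a small $\tau$ with $K(u+\tau X(u))=K(\ff)$. Since $\la Lh,h\ra<0$, the functional $S$ is concave on the segment from $u$ to $u+\tau X(u)$. Consequently
\begin{equation}\label{key}
S(\ff)\le S(u+\tau X(u))\le S(u)+|\mathscr P(u)|.
\end{equation}

Let $u(0)=\ff+\lambda h$ with $\lambda\ne0$ small, so that $\delta=S(\ff)-S(u(0))>0$. Suppose a maximal energy solution with this datum stays in a sufficiently small fixed neighborhood of $\Orb_\ff$. Then it is global. By the equation, $\la u(t,\cdot+x),\zeta\ra$ is $C^1$ in $(t,x)$. The implicit function theorem gives a $C^1$ function $x(t)$ such that $\tilde u=u(t,\cdot+x(t))$ is close to $\ff$ in $\X$ and $\la\tilde u,\zeta\ra=0$. For $k=\zeta$ and $k=\dn h$ we have
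\[
\frac d{dt}\la\tilde u,k\ra=\la E'(\tilde u),k'\ra-\dot x\la\tilde u,k'\ra.
\]
Eliminating $\dot x$ gives $\frac d{dt}\la\tilde u,\dn h\ra=\mathscr P(\tilde u)$. The right side is continuous in $t$. By \eqref{key} and $S(\tilde u)\le S(u(0))$, its modulus is at least $\delta$. So $\la\tilde u,\dn h\ra$ is unbounded, which contradicts the conservation of $Q$.
\end{proof}

\section{Applications of the Stability and Instability Theorems}

\begin{theorem}\label{main}
Let $\beta,\gamma>0$. There are constants $\lambda_1>0$ and $\lambda_2<1$, depending only on $f$, with the following property. Assume one of the conditions
\begin{enumerate}[(a)]
\item $f$ is given by \eqref{f} with $p>1$ real, and $c<-\lambda_1c_*$;
\item $f(u)=-u^p$ with $p\ge2$ an integer, and $\lambda_2c_*<c<c_*$.
\end{enumerate}
Then the ground state $\ff$ is unique up to translation, and up to sign if $f$ is odd. It is even after a translation, $\ker S''(\ff)=\R\ff'$, and $d$ is $C^2$ near $c$. Moreover,
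\begin{enumerate}[(i)]
\item if $p\le3$, then $d''(c)>0$ and $\Orb_\ff$ is stable;
\item if $p>3$, then $d''(c)<0$ and $\Orb_\ff$ is unstable.
\end{enumerate}
\end{theorem}
\begin{proof}
In case (a), $\eta=\frac4{27}(c_*/|c|)^3$ is small, and Theorem \ref{weak} shows that the ground state is simple. The sign of $d''$ is given by \eqref{w1} if $p\ne3$ and by \eqref{w2} if $p=3$.

In case (b), the ground state is simple by Theorem \ref{limit}(ii). For $p=2,3$ we have $q=3$, so $s>1$ and $d''>0$. For $p=4$ and $p\ge6$ we have $q\ge7$, so $0<s<1$ and $d''<0$. For $p=5$, Theorem \ref{limit}(iii) gives $d''<0$.

If $d''>0$, Theorem \ref{stab} applies. If $d''<0$, put $h=\ff+\frac{\|\ff\|_2^2}{d''(c)}\partial_c\ff$. By \eqref{der}, $\la\partial_c\ff,\ff\ra=-d''(c)$. Therefore
\[
\la h,\ff\ra=0,\qquad\la Lh,h\ra=(1-p)K(\ff)+\frac{\|\ff\|_2^4}{d''(c)}<0,
\]
and Theorem \ref{inst} applies.
\end{proof}

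For the odd nonlinearity with a real exponent, the threshold near $c_*$ is $p=5$. This is consistent with Theorem \ref{main}, since no odd integer lies strictly between $3$ and $5$.

\begin{theorem}\label{main2}
Let $f(u)=-|u|^{p-1}u$ and $\beta,\gamma>0$.
\begin{enumerate}[(i)]
\item If $1<p<5$, then $\G$ is stable for all $c\in(c_*-\ell,c_*)$ outside a set of measure $o(\ell)$ as $\ell\to0$.
\item If $p\ge5$, then the orbit of every ground state with speed close enough to $c_*$ is unstable.
\end{enumerate}
\end{theorem}
\begin{proof}
We use the setting of Section 4. Let $\ff_\e$ be arbitrary ground states, translated so that $\ff_\e\tow R$.

(i) Define $\Psi_0(t,a)$ by the formula in \eqref{d}, with $|a|_0^2-6t\|a\|_2^2$ in place of $I$ and $(p+1)N_0(a)$ in place of $K$. By scaling, its minimum over $a$ is $(1-t)^sW(R)$, attained at $R_t=(1-t)^{1/(p-1)}R(\sqrt{1-t}\,\cdot)$. Let $\dot R=\partial_tR_t|_{t=0}$. Since $R+t\dot R=R_t+O(t^2)$,
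\[
\Psi_0(t,R+t\dot R)=(1-t)^sW(R)+O(t^4).
\]
The $C^2$ function
\[
\psi_\e(t)=\e^{-2s}\Psi(c+3\e^2t,\ \ff_\e+tT_\e^*\dot R)
\]
dominates $\e^{-2s}d(c+3\e^2t)$ near $t=0$, with equality at $t=0$. By Lemma \ref{pert}(i), (H2) and \eqref{mass}, $\psi_\e''(0)$ tends to the second derivative of $\Psi_0(t,R+t\dot R)$ at $0$. This limit is $s(s-1)W(R)$, which is positive because $p<5$.

Let $d_0(c)=W(R)(1-c/3)^s$, fix $\delta\in(0,1)$, and put $g=(1+\delta)d_0-d$. On a left neighborhood of $c_*=3$ we have $|g|\le2\delta d_0$, by Theorem \ref{limit}(i). There the continuous function $g$ is also touched from below, at every point, by a $C^2$ function with positive second derivative. So $g$ minus an affine function never has a local maximum, and $g$ is convex. In particular $g$ and $d$ have second order Taylor expansions almost everywhere.

For small $\ell$, convexity and the bound on $g$ give $|g'|\le C\delta\ell^{s-1}$ on $[3-2\ell,3-\ell]$. Hence $\int g''\le C\delta\ell^{s-1}$ over this interval. Wherever $d''\le0$ we have $g''\ge d_0''\ge C^{-1}\ell^{s-2}$. Such points therefore fill a subset of measure at most $C\delta\ell$, with $C$ independent of $\delta$. Summing over dyadic intervals and applying Theorem \ref{stab} proves (i), since $\delta$ was arbitrary.

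(ii) The case $p=5$ is contained in Theorem \ref{main}. Let $p>5$ and $h_0=\frac12R+yR'$. Then $\la h_0,R\ra=0$. Differentiating $W(\lambda^{1/2}R(\lambda\cdot))$ twice at $\lambda=1$ gives
\[
\la W''(R)h_0,h_0\ra=3(5-p)\|R'\|_2^2<0.
\]
By the polarized form of \eqref{mass}, there are $t_\e\to0$ such that $h_\e=T_\e^*h_0-t_\e\ff_\e$ is $L^2$-orthogonal to $\ff_\e$. By Lemma \ref{pert}(i) and (H2), $\e^{-2s}\la Lh_\e,h_\e\ra\to\la W''(R)h_0,h_0\ra$. Theorem \ref{inst} applies for small $\e$.
\end{proof}

\end{document}
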